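\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Asymptotic theory of instability waves in sine-Gordon equation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Cauchy problem for the sine-Gordon equation with an arbitrary smooth compactly supported
disturbance of the unstable state is solved asymptotically, with error estimates. We prove that the
instability fronts move with unit velocity. They leave behind kinks and breathers, possibly
infinitely many, and oscillations whose amplitude and phase are found explicitly. At large times
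the constant $C$ in the self-similar solution of the Whitham equations has to be replaced by a
function of $x/t$ which is never constant. We also prove that the self-similar solution does hold
in two limits, and we find its phase there: $C=16\ln(1/\eps)$ for a disturbance of small amplitude
$\eps$, and $C\approx16m\ln t$ near a front generated by a power-law edge of order $m$.
\end{abstract}

\maketitle

\begin{quotation}
A field resting at a maximum of its potential starts to fall when it is disturbed, and the region
of the fall spreads in both directions. For the sine-Gordon equation this process was recently
described by a self-similar solution of the Whitham modulation equations. That solution contains a
free constant. Moreover, the waves it describes are themselves unstable, so it is not evident that
any initial disturbance leads to it. Here we study the wave equation itself and express the
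instability wave through one analytic function calculated from the initial data. The modulus of
this function gives the amplitude of oscillations, and its zeros give solitons which are absent
from the one-phase modulation theory. The self-similar wave appears when this function is small.
\end{quotation}

\section{Introduction}\label{intro}

A local disturbance of an unstable medium usually grows into a region bounded by two moving fronts
\cite{saarloos}. In conservative systems this region is filled with nonlinear oscillations, which
suggests the use of the Whitham method \cite{whitham}. For the focusing nonlinear Schr\"odinger
equation the corresponding modulation solution \cite{egkk} was later derived from the Cauchy
problem \cite{bm}.

Kamchatnov \cite{kamch-a,kamch-b} applied the Whitham method to the decay of the unstable state
$\vphi=\pi$ of the sine-Gordon equation
\begin{equation}\label{sg}
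  \vphi_{tt}-\vphi_{xx}+\sin\vphi=0.
\end{equation}
Inside the light cone we write
\begin{equation}
  x_\pm=t\pm x=s\,\e^{\pm y},\qquad s=\sqrt{t^2-x^2},\qquad x/t=\tanh y.
\end{equation}
His self-similar solution determines the amplitude $\vphi_m=2\arcsin\sqrt e$ of oscillations by
\begin{equation}\label{self}
  G(e)=\frac Cs,\qquad G(e)=16\,[E(e)-(1-e)K(e)],
\end{equation}
where $K$ and $E$ are the complete elliptic integrals with parameter $e$. It predicts fronts whose
velocity tends to unity. In this theory the one-phase form of the wave is an assumption, the
constant $C$ is arbitrary, and the phase is not related to the initial data.

Rigorous asymptotic results for Eq.~(\ref{sg}) are available for data which tend to the stable
states, both at large times \cite{cvz,cll} and in the semiclassical limit \cite{bumi}. The closest
results for an unstable state concern the Maxwell-Bloch equations of a laser amplifier
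\cite{manakov,mn,lm,km}. In particular, Kotlyarov and Minakov \cite{km} discovered that in the
amplifier solitons are generated by zeros of the reflection coefficient. They found the
oscillating tail assuming that these zeros are simple, non-real, and have distinct moduli, and
they described any fixed number of leading pulses. We will meet the same mechanisms in the Cauchy
problem for Eq.~(\ref{sg}). Our treatment of solitons needs no assumptions about the zeros, and we
also describe the zone of finite-amplitude waves, which contains an unbounded number of
oscillations.

We consider real data $\vphi(\cdot,0)\in C^2$, $\vphi_t(\cdot,0)\in C^1$ such that
\begin{equation}\label{data}
  (\vphi,\vphi_t)=(\pi,0)\quad\text{for }x\ge0,\qquad
  (\vphi,\vphi_t)=(\vphi_L,0)\quad\text{for }x\le-\ell.
\end{equation}
Here $\vphi_L=\pi$ for a localized disturbance and $\vphi_L=0$ for a step between the stable and
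unstable states. Only the trivial solution $\vphi\equiv\pi$ is excluded. In Sec.~\ref{sec-sol} we
prove for all such data that in any region $|x|\le v_0t$, $v_0<1$, the wave reduces to solitons on
the stable background. In Sec.~\ref{sec-osc} we find the oscillations between the solitons and the
function $C(y)$ which replaces the constant in Eq.~(\ref{self}). In Secs.~\ref{sec-ell} and
\ref{sec-front} we derive the self-similar wave, with its constant and its phase, for weak
disturbances and near the front. We use the steepest descent method of Deift and Zhou
\cite{dz,dvz} together with a priori bounds for the eigenfunctions.

\section{Linear problem and scattering data}\label{sec-lax}

The problem (\ref{sg}), (\ref{data}) has a unique global $C^2$ solution. It equals $\pi$ for
$x\ge t$ and $\vphi_L$ for $x\le-\ell-t$, where $t\ge0$. Equation (\ref{sg}) is the compatibility
condition of the system \cite{akns}
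\begin{equation}\label{lax}
  \prt_-\Phi=\Big(\frac{i\la}4\sigma_3+\frac p4J\Big)\Phi,\qquad
  \prt_+\Phi=\frac i{4\la}\,\e^{\vphi J}\sigma_3\Phi,\qquad J=\mat01{-1}0,
\end{equation}
where $\prt_\pm=\prt/\prt x_\pm$, $p=\vphi_t-\vphi_x$, and $\sigma_3=\mathrm{diag}(1,-1)$. We put
\begin{equation}
  \theta=\frac14\Big(\la x_-+\frac{x_+}\la\Big)=\frac s4\Big(z+\frac1z\Big),\qquad z=\la\e^{-y}.
\end{equation}

As in the theory of the Goursat problem \cite{krichever}, we normalize solutions on
characteristics. Let $P\e^{i\theta\sigma_3}$ and $Q\e^{i\theta\sigma_3}$ be the solutions of
(\ref{lax}) with $P=J$ on the ray $x=t\ge0$ and $Q=I$ on the ray $x=-\ell-t$. These conditions
agree with (\ref{lax}), since $\vphi=\pi$ on the first ray and $p=0$ on the second. The matrices
$P$ and $Q$ are holomorphic for $\la\ne0$ and have unit determinants. Both have the symmetry
\begin{equation}\label{sym}
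  P(-\la)=JP(\la)J^{-1}=\overline{P(\bar\la)},
\end{equation}
so they are unitary for real $\la$. They obey the equations
\begin{equation}\label{PQ}
  \prt_-P=\frac{i\la}4[\sigma_3,P]+\frac p4JP,\qquad
  \prt_+Q=\frac i{4\la}\big(\e^{\vphi J}\sigma_3Q-Q\sigma_3\big).
\end{equation}
We integrate these equations starting from the two rays. It follows that $P$ is entire in $\la$
for $x_\pm\ge0$, and that $Q$ is entire in $1/\la$ if in addition $x_-\ge\ell$. In these regions
\begin{equation}\label{rec}
  P|_{\la=0}=\e^{\vphi J/2},\qquad Q|_{\la=\infty}=I.
\end{equation}

Let $P_j,Q_j$ denote the columns. Equations (\ref{PQ}) give
$$
  \prt_-|P_2|^2=-\frac{\im\la}2P_2^\dagger(I+\sigma_3)P_2,\qquad
  \prt_+|Q_1|^2=-\frac{\im\la}{2|\la|^2}Q_1^\dagger(I-\e^{\vphi J}\sigma_3)Q_1.
$$
Both matrices in parentheses are non-negative. Hence, in the same regions,
\begin{equation}\label{bound}
  |P_2|\le1,\qquad|Q_1|\le1\qquad\text{for }\im\la\ge0.
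\end{equation}
Two solutions of (\ref{lax}) differ by a factor independent of $x,t$. With account of (\ref{sym})
this means that
\begin{equation}\label{scat}
  Q_1=aP_1+b\,\e^{-2i\theta}P_2,\qquad P_2=aQ_2+b^*\e^{2i\theta}Q_1,\qquad aa^*+bb^*=1.
\end{equation}
The functions $a(\la),b(\la)$ are holomorphic for $\la\ne0$, and
$a^*(\la)=\overline{a(\bar\la)}=a(-\la)$, with the same relations for $b$. Since $a=\det(Q_1,P_2)$,
we have $|a|\le1$ in the upper half-plane.

To calculate $a$ and $b$, we write the $x$-equation for $Q_1=(\psi_1,\psi_2)^T$:
\begin{equation}\label{xeq}
\begin{split}
  \psi_{1,x}&=\frac{i(\cos\vphi-1)}{4\la}\psi_1-\frac14\Big(p+\frac{i\sin\vphi}\la\Big)\psi_2,\\
  \psi_{2,x}&=\Big(\frac{i\la}2-\frac{i(1+\cos\vphi)}{4\la}\Big)\psi_2
  +\frac14\Big(p-\frac{i\sin\vphi}\la\Big)\psi_1.
\end{split}
\end{equation}
If we solve it at $t=0$ with $\psi_1(-\ell)=1$, $\psi_2(-\ell)=0$, then
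\begin{equation}
  a=-\psi_2(0),\qquad b=\psi_1(0).
\end{equation}
The ratio $r=a/b$ is the reflection coefficient relative to the unstable state.

Let $\la\to\infty$ with $\im\la\ge0$. The kernel $\e^{i\la(x-x')/2}$, $x'<x$, in the integral form
of (\ref{xeq}) is bounded, so $\psi_1$, $\psi_2$, and $\psi_{1,x}$ are bounded by Gronwall's
inequality. One integration by parts gives $\psi_2=O(1/\la)$, and then $\psi_1=1+O(1/\la)$. The
same argument applies to $\e^{2i\theta}P_1$ if we integrate from $x=t$ to the left. Thus, at fixed
$x,t$ between the two rays,
\begin{equation}\label{large}
  \big(Q_1,\,-\e^{2i\theta}P_1\big)=I+O(1/\la),\qquad b=1+O(1/\la),\qquad a=O(1/\la).
\end{equation}
The second equation (\ref{xeq}) at $t=0$ also gives
\begin{equation}\label{aint}
  a=-\frac14\int_{-\ell}^0\Big(p-\frac{i\sin\vphi}\la\Big)[1+O(1/\la)]\,\e^{-i\la x/2}dx.
\end{equation}

Finally, we show that $a\not\equiv0$. If $a\equiv0$, then $\e^{-2i\theta}P_2=Q_1/b$. By
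(\ref{large}) and (\ref{sym}), the entire function $\e^{-i\la x_-/2}P_2$ tends to $(1,0)^T$ in both
half-planes. It is therefore constant, and (\ref{rec}) gives $\vphi=\pi$ for $x\ge-t$. Now we use
the invariance of (\ref{lax}) under the reflection
$$
  x\to-\ell-x,\qquad\la\to1/\la,\qquad\vphi\to2\pi-\vphi,\qquad\Phi\to\e^{-\vphi J/2}\Phi.
$$
The identity $a\equiv0$ says that the transfer matrix across $[-\ell,0]$ is diagonal. If
$\vphi_L=0$, the reflected transfer matrix is then off-diagonal, which contradicts $\psi_1\to1$. If
$\vphi_L=\pi$, it is diagonal again, so $\vphi=\pi$ also for $x\le t-\ell$. Then $\vphi\equiv\pi$
for $t\ge\ell/2$, and the solution is trivial.

\section{Solitons behind the instability fronts}\label{sec-sol}

We fix a real $y_*$ and let $t\to\infty$ in a narrow sector $|y-y_*|\le\delta$, where $s$ is of
order $t$. Below, $c$ and $M$ denote various positive constants. Let $\la_j$ be the zeros of $a$
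with $\im\la_j>0$, repeated according to multiplicity. They can accumulate only at $0$ and
$\infty$.

A bounded analytic function in a half-plane is a product of a Blaschke product, a singular inner
factor, and an outer factor \cite{garnett}. Since $a$ is analytic at all real $\la\ne0$, its
singular factor is $\exp(i\beta_1\la-i\beta_0/\la)$ with $\beta_0,\beta_1\ge0$. We write
$a=a_<a_>$, where
\begin{equation}\label{aless}
  a_<(\la)=\e^{-i\beta_0/\la}\prod_{|\la_j|\le\e^{y_*}}\frac{\la-\la_j}{\la-\bar\la_j}\,
  \exp\Big(\frac1{\pi i}\int_{-\e^y}^{\e^y}\frac{\ln|a(\xi)|}{\xi-\la}\,d\xi\Big)
\end{equation}
and $a_>$ contains the remaining factors. Each factor is bounded by unity, so
\begin{equation}\label{abound}
  |a|\le|a_<|\le1,\qquad|a|\le|a_>|\le1\qquad\text{for }\im\la>0.
\end{equation}
The function $a_<$ has unit modulus on the real rays $|z|>1$, and $a_>$ has unit modulus on the
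interval $-1<z<1$. We continue them through these sets by reflection. Then
$a_\lessgtr(-\la)=1/a_\lessgtr(\la)$, $a_<(\infty)=1$, and $a_>(0)=\pm1$.

For small $\delta$, a thin annulus around $|z|=1$ contains no zeros of $a$ except those with
$|\la|=\e^{y_*}$. In its upper half we join the points $z=\pm1$ by two smooth arcs, one inside and
one outside the unit circle, which meet the real axis at the angle $\pi/4$. Reducing $\delta$, we
may assume that all $\la_j$ with $|\la_j|=\e^{y_*}$ stay strictly inside the lens between the
arcs. This lens and its mirror image separate an inner region from an outer one. We define
\begin{equation}
  N_{\rm in}=Pa_>^{\sigma_3},\qquad N_{\rm lens}=(Q_1/a_<,\ P_2/a_>),\qquad
  N_{\rm out}=Qa_<^{-\sigma_3},
\end{equation}
and we define $N$ in the lower lens by the symmetry (\ref{sym}). Then $\det N=1$, $N$ is unitary on
the real axis, $N(\infty)=I$, and $N(0)=\pm\e^{\vphi J/2}$. Relations (\ref{scat}) become
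\begin{equation}\label{jumps}
  N_{\rm lens}=N_{\rm in}\mat10{\gamma\e^{-2i\theta}}1
  =N_{\rm out}\mat1{b^*\e^{2i\theta}a_</a_>}01,\qquad\gamma=\frac{b\,a_>}{a_<}.
\end{equation}
In particular, $N_{\rm lens}-N_{\rm in}=(b\e^{-2i\theta}P_2/a_<,\,0)$ and
$N_{\rm lens}-N_{\rm out}=(0,\,b^*\e^{2i\theta}Q_1/a_>)$. We have
$2\,\im\theta=\frac s2(1-|z|^{-2})\,\im z$. Hence (\ref{bound}) and (\ref{abound}) give, in the
upper half of the annulus,
\begin{equation}\label{apriori}
  \|N\|\le\frac M{|a|},\qquad\|\text{additive jump of }N\|\le\frac M{|a|}\,\e^{-csd^2},
\end{equation}
where $d$ is the distance from $z$ to the nearer of the points $\pm1$.

The only poles of $N$ are the points $\la_j,\bar\la_j$ on the circle $|\la|=\e^{y_*}$. To remove
them we introduce a rational matrix $R$ with $R(\infty)=I$. Its first column may have poles only at
these $\la_j$, and its second column only at $\bar\la_j$. We require that
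\begin{equation}\label{poles}
  R_1-\gamma\e^{-2i\theta}R_2\ \text{ be regular at }\la_j,\qquad
  R_2+\gamma^*\e^{2i\theta}R_1\ \text{ be regular at }\bar\la_j.
\end{equation}
This is a square linear system for the coefficients of the principal parts. Its solvability
follows by the usual vanishing argument \cite{zhou}. Indeed, conditions (\ref{poles}) make
$R(\la)R(\bar\la)^\dagger$ entire. For a solution of the homogeneous system this product vanishes
at infinity, so the solution is zero. Thus $R$ exists and is unique. It is unitary on the real
axis, has unit determinant, and obeys (\ref{sym}). Rational functions with prescribed poles form a
finite-dimensional space, so unitarity bounds $R^{\pm1}$ away from the poles uniformly in $x,t$.

The matrix $R(0)$ is a rotation, and we define $\vphi_{\rm sol}$ by
\begin{equation}\label{soldef}
  R(0)=\e^{\vphi_{\rm sol}J/2}.
\end{equation}
If the slow variable $y$ in $\gamma$ is frozen, then (\ref{poles}), (\ref{soldef}) is the standard
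construction of a multi-soliton solution of Eq.~(\ref{sg}) \cite{ft}. All its solitons have the
velocity $\tanh y_*$. A single simple zero $\la_1=i\e^{y_*}$ gives the kink
\begin{equation}
  \vphi_{\rm sol}=4\arctan\Big[\frac{\mathrm{res}_{\la_1}\gamma}{2\la_1}\,
  \e^{t\sinh y_*-x\cosh y_*}\Big].
\end{equation}
A pair of simple zeros $\la_1,-\bar\la_1$ with $0<\arg\la_1<\pi/2$ gives a breather of amplitude
$4\arg\la_1$. If there are no $\la_j$ on the circle, then $\vphi_{\rm sol}=0$.

By (\ref{jumps}) and (\ref{poles}), the matrix $H=NR^{-1}$ has no poles. It obeys the estimates
(\ref{apriori}) on the arcs and near $z=\pm1$. If $a(\e^{y_*})\ne0$, then $H$ is bounded, and $H-I$
is the Cauchy integral of its jump. This gives at once $H(0)=I+O(s^{-1/2})$.

Now let $a$ have real zeros of order $n$ at $\la=\pm\e^{y_*}$, and put $h=s^{-1/2}\ln s$. On the
arcs $|a|\ge cd^n$. For $d\ge h$ the jump of $H$ therefore decays faster than any power of $s$. So
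does its derivative, because the jump is analytic and obeys the same estimate within a distance of
order $d$ from the arcs. The Cauchy integral of this part of the jump is thus $O(1/s)$ for
$d\ge2h$. Subtracting it from $H$, we get a matrix $\tilde H$ which is holomorphic for $d>h$,
bounded on the real axis for $d\ge2h$, and equal to $I$ at infinity.

For one of the values $h'=2h$ or $h'=4h$, the two circles $d=h'$ pass at a distance at least $h$
from the real zeros. On these circles $\|\tilde H\|\le Ms^n$. In either half-plane their harmonic
measure at the point $z$ is $O(h/d)$. Since $\ln\|\tilde H\|$ is subharmonic, we get
$$
  \ln\|\tilde H(z)\|\le M\Big(1+\frac{h\ln s}d\Big),\qquad d\ge h'.
$$
Hence $\tilde H$ is uniformly bounded on the circles $d=h\ln s$. The Cauchy formula for their
exterior gives $\tilde H(0)=I+O(h\ln s)$. Since $H(0)=\pm\e^{(\vphi-\vphi_{\rm sol})J/2}$, we have
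proved our first result.

{\it For all nontrivial data (\ref{data}) and every real $y_*$ there is $\delta>0$ such that,
uniformly for $|y-y_*|\le\delta$,
\begin{equation}\label{res1}
  \vphi=\vphi_{\rm sol}+O(t^{-1/2}\ln^2t)\pmod{2\pi},\qquad t\to\infty.
\end{equation}
If $a(\e^{y_*})\ne0$, the error is $O(t^{-1/2})$.}

Finitely many such sectors cover any region $|x|\le v_0t$ with $v_0<1$. On all rays inside the
light cone, except a discrete set, the field tends to a stable state. For $x\ge t$ and
$x\le-\ell-t$ it is undisturbed. In this precise sense {\it the velocity of the instability fronts
equals unity for every disturbance}.

The number of solitons can be infinite however weak the disturbance is. Let $\vphi(x,0)\equiv\pi$
and $\vphi_t(x,0)=p(x)=\eps x^2(x+\ell)^3$ on $[-\ell,0]$, with any $\eps\ne0$. By (\ref{xeq}),
$a\,\e^{i\ell/2\la}$ is an entire function of exponential type of the variable
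\begin{equation}
  k=(\la+1/\la)/2.
\end{equation}
The ratio $\varrho=\psi_2/\psi_1$ obeys $\varrho_x=ik\varrho+p(1+\varrho^2)/4$. Four terms of its
formal expansion in $1/k$ satisfy this equation and the condition $\varrho(-\ell)=0$ up to
$O(k^{-4})$. Therefore $r=ip''(-0)/(4k^3)+O(k^{-4})$ for real $k\to\pm\infty$, and the entire
function has only finitely many real zeros. A polynomial times an exponential cannot decay in this
way, so by Hadamard's theorem it has infinitely many non-real zeros. Each of them gives one
point $\la_j$.

\section{Amplitude and phase of small oscillations}\label{sec-osc}

Let $a$ have no zeros on the closed upper half of the circle $|\la|=\e^{y_*}$. Then $R=I$, and we
can find the leading term of the remainder in (\ref{res1}). We put
\begin{equation}\label{nu}
  \nu=-\frac1\pi\ln|a(\e^y)|,\qquad
  \chi=\frac1\pi\,\re\int_1^{-1}\ln\frac{a(\e^y\xi)}{a(\e^y)}\,\frac{d\xi}{\xi-1}.
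\end{equation}
The integral is taken along the upper unit semicircle, and the logarithm vanishes at $\xi=1$. The
sum $\ln a_<+\ln a_>$ equals $\ln a$ on this semicircle and $-\overline{\ln a}$ at the conjugate
points. The Cauchy formula then gives, for real $z>1$,
$$
  \ln a_<=\frac i\pi\,\re\int_1^{-1}\frac{\ln a(\e^y\xi)}{\xi-z}\,d\xi.
$$
This fixes the constant factor in the endpoint behavior of (\ref{aless}):
$$
  a_<=\Big(\frac{z-1}2\Big)^{i\nu}\e^{i\chi}\,[1+O(d\ln d)],\qquad
  z\to1,\quad0\le\arg(z-1)\le\tfrac{7\pi}8.
$$

Near $z=1$ we use the variable $\zeta=\sqrt{s/z}\,(z-1)$, so that $2\theta=s+\zeta^2/2$, and we
draw the arcs along $\arg\zeta=3\pi/4$ and $\arg\zeta=\pi/4$. Up to $O(d\ln d\;\e^{-csd^2})$, the
two matrices in (\ref{jumps}) become
\begin{equation}\label{pc}
  \mat10{\dfrac{\bar q\,\zeta^{-2i\nu}\e^{-i\zeta^2/2}}{1+|q|^2}}1,\qquad
  \mat1{q\,\zeta^{2i\nu}\e^{i\zeta^2/2}}01,\qquad
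  q=\frac{\overline{b(\e^y)}}{a(\e^y)}\,(4s)^{-i\nu}\e^{i(s+2\chi)},
\end{equation}
where $1+|q|^2=\e^{2\pi\nu}$. These jumps and their mirror images define the parabolic cylinder
model problem \cite{its,dz}. Its focusing version is given in Ref.~\cite{bjm}, with the indices
$1,2$ interchanged. The solution $Z$ and its inverse are bounded, and
\begin{equation}
\begin{split}
  &Z=I+Z^{(1)}/\zeta+O(\zeta^{-2}),\\
  &Z^{(1)}_{12}=-\overline{Z^{(1)}_{21}}
  =-\sqrt\nu\,\exp\big\{i[\arg q+\arg\Gamma(i\nu)+\pi/4]\big\},
\end{split}
\end{equation}
uniformly for bounded $q$.

We will use the standard small-norm estimate \cite{dz,dkmvz}. Let a bounded matrix
$\mathcal E=I+O(1/z)$ have the jump $\mathcal E_+=\mathcal E_-(I+\mathcal V)$ on a piecewise smooth
contour which avoids the origin. If $\|\mathcal V\|_{L^\infty}$ is small, then
\begin{equation}\label{small}
  \mathcal E(0)=I+\frac1{2\pi i}\int\mathcal V\,\frac{dz}z+O\big(\|\mathcal V\|_{L^2}^2\big).
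\end{equation}
We take $\mathcal E=NZ^{-1}$ in a small fixed disk around $z=1$, its image under (\ref{sym}) around
$z=-1$, and $\mathcal E=N$ elsewhere. Then $\|\mathcal V\|_{L^\infty}\to0$ and
$\|\mathcal V\|_{L^2}^2=O(1/s)$. The arcs contribute $O(s^{-1}\ln s)$ to the integral, and the
boundaries of the disks contribute residues. We obtain
$$
  N(0)=I-s^{-1/2}\big(Z^{(1)}+JZ^{(1)}J^{-1}\big)+O(s^{-1}\ln s).
$$
The entry $(1,2)$ of this equality gives our second result.

{\it Uniformly on compact intervals of $y$ for which $a$ has no zeros with $|\la|=\e^y$,
$\im\la\ge0$, we have, modulo $2\pi$,
\begin{equation}\label{res2}
  \vphi=4\sqrt{\frac\nu s}\,\cos\Big[s-\nu\ln(4s)+2\chi-\arg(ab)+\arg\Gamma(i\nu)+\frac\pi4\Big]
  +O\Big(\frac{\ln t}t\Big),
\end{equation}
where $a$ and $b$ are taken at $\la=\e^y$.}

The leading term is understood as zero if $\nu=0$. As a check, we may formally insert the constants
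$a=\cos(\vphi_0/2)$, $b=\sin(\vphi_0/2)$. Then (\ref{res2}) becomes the known asymptotics of the
Painlev\'e III solution $\vphi(s)$ with $\vphi(0)=\vphi_0$ \cite{in}, and for small $\vphi_0$ that
of $\vphi_0J_0(s)$.

For small amplitudes $G(e)\approx4\pi e\approx\pi\vphi_m^2$. Hence (\ref{res2}) has the form
(\ref{self}) with
\begin{equation}\label{Cy}
  C=C(y)=-16\ln|a(\e^y)|.
\end{equation}
The function $|a(\e^y)|^2$ is real analytic, is not identically zero, and tends to zero as
$y\to+\infty$. Consequently, {\it $C(y)$ is not constant on any interval}. For fixed data and
$t\to\infty$, the solution (\ref{self}) with constant $C$ does not give the amplitude throughout
any sector. It has a different domain of validity, to which we now turn.

\section{Self-similar elliptic wave}\label{sec-ell}

We consider a sequence of data (\ref{data}), points $|x|<t$, and numbers $T\to\infty$ such that the
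reflection coefficient is of order $\e^{-T}$. More precisely, we assume the following in the domain
$|z|\ge1/2$, $\im z\ge0$.

(i) We have $b\ne0$ and $|r|\le M\e^{-cT}/|z|$ with fixed $M,c>0$.

(ii) The functions $\rho(z)=\e^Tr(\e^yz)$ converge to a function $\rho_0(z)$ locally uniformly in
the interior of the domain.

These conditions will be verified in Sec.~\ref{sec-front}. Let $T/s$ tend to a limit in $(0,1)$.
Since $G$ increases from $G(0)=0$ to $G(1)=16$, we can define $e$ and $\kappa\in(0,\pi/2)$ by
\begin{equation}\label{mod}
  G(e)=\frac{16\,T}s,\qquad\sin^2\kappa=e.
\end{equation}
On the circle $z=\e^{i\alpha}$ we call the arcs $|\alpha|\le\kappa$ and $|\alpha-\pi|\le\kappa$ the
right and left bands, and the other two arcs the gaps. We add one more assumption.

(iii) The function $\rho_0$ has no zeros on the closure of the limiting upper gap.

The number $\rho(i)$ is real. The replacement $\vphi\to2\pi-\vphi$ changes the sign of $r$, so in
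the derivation we may assume $\rho(i)>0$.

For $|z|\ge1$, $\im z\ge0$ we introduce the matrix
\begin{equation}
  W=\big(Q_1/b,\,-\e^{2i\theta}P_1\big)=P\mat r{-\e^{2i\theta}}{\e^{-2i\theta}}0,
\end{equation}
and we extend it to the lower half-plane by (\ref{sym}). By (\ref{large}), $W=I+O(1/z)$. On the
real rays $|z|>1$ its lower and upper boundary values are related by
\begin{equation}\label{realjump}
  W_-^{-1}W_+=\mat{1+|r|^2}{-\bar r\e^{2i\theta}}{-r\e^{-2i\theta}}1=I+O(\e^{-cT}/|z|).
\end{equation}

To deal with the jump on the circle we use a $g$-function \cite{dvz}. Let
$$
  w(z)=\sqrt{e+(z-1/z)^2/4}
$$
be the odd branch with cuts along the bands and with $w\sim1/(2z)$ at the origin. Let $f$ be the
odd primitive of $w/(iz)$ in the punctured unit disk. It is imaginary on the real axis and real on
the imaginary axis. On the circle $df=w\,d\alpha$. Here $w=\sqrt{e-\sin^2\alpha}$ on the inner side
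of the right band, and $w=-i\sqrt{\sin^2\alpha-e}$ on the upper gap. We have
$$
  \int_0^\kappa\sqrt{e-\sin^2\alpha}\,d\alpha=\frac{G(e)}{16},\qquad
  \int_\kappa^{\pi/2}\sqrt{\sin^2\alpha-e}\,d\alpha=\frac{G(1-e)}{16}.
$$
By (\ref{mod}), $s\,\re f$ grows from $0$ to $T$ along the upper half of each band and equals $T$
on the upper gap. On the right and left bands, respectively,
\begin{equation}\label{Omega}
  s\,\im f=\pm\Omega,\qquad\Omega=\frac s{16}\,G(1-e).
\end{equation}

The function $g=f/2-i(z+1/z)/4$ is holomorphic in the disk, $g(0)=0$, and
$g(1/z)=-\overline{g(z)}$ on the circle. We define
\begin{equation}
  Y=P\e^{-sg(z)\sigma_3}\quad\text{for }|z|<1,\qquad
  Y=W\e^{-sg(1/z)\sigma_3}\quad\text{for }|z|>1.
\end{equation}
Then $Y(0)=\e^{\vphi J/2}$ and $Y(\infty)=I$. The estimate (\ref{realjump}) holds also for $Y$. On
the upper semicircle
\begin{equation}\label{V}
  Y_{\rm out}=Y_{\rm in}V,\qquad V=\mat{\rho\,\e^{s\re f-T}}{-\e^{is\im f}}{\e^{-is\im f}}0.
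\end{equation}
All steps in the lower half-plane are fixed by (\ref{sym}).

On the bands, away from their ends, $V_{11}$ is exponentially small in $T$. Within a small angle
$\alpha_0$ from the real axis this follows from (i), because there $s\,\re f\le s\alpha_0\le cT/2$.
On the rest of the bands it follows from (ii). On the upper gap we put $F=sf-T$ and write
\begin{equation}
  V=\mat10{\e^{-F}/\rho}1\rho^{\sigma_3}\mat1{-\e^F/\rho}01.
\end{equation}
The function $F$ continues analytically through the gap. It is imaginary on the gap, and $\im F$
decreases with $\alpha$. By the Cauchy-Riemann equations, $\re F>0$ just inside the circle and
$\re F<0$ just outside it. We move the first factor to an inner arc and the last factor to an outer
arc joining the ends of the gap. Away from these ends, both factors become exponentially close to
$I$. There remain the jump $\rho^{\sigma_3}$ on the gap and the off-diagonal jumps on the bands.

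We seek the matrix with these remaining jumps in the form $XD^{\sigma_3}$, where
\begin{equation}
  \ln D(z)=\frac{w(z)}{2\pi i}\oint_{|\xi|=1}\frac{\mu(\xi)\,d\xi}{\xi-z}.
\end{equation}
The density $\mu$ is even. It equals $-(\ln\rho)/w$ on the upper gap, with $\ln\rho(i)$ real, and
$i\Delta/w_{\rm in}$ on the right band. The integral is an even function of $z$. It vanishes at
$z=0$ if we choose
\begin{equation}\label{Delta}
  \Delta=\frac1{K(e)}\int_\kappa^{\pi/2}
  \frac{\ln|\rho(\e^{i\alpha})|\,d\alpha}{\sqrt{\sin^2\alpha-e}},
\end{equation}
where we used $\rho(-\bar z)=\overline{\rho(z)}$. Then $\ln D$ is bounded and $D(0)=D(\infty)=1$.
By the Sokhotski formulas, $D_{\rm out}=\rho D_{\rm in}$ on the upper gap, and
$D_{\rm out}D_{\rm in}=\e^{\pm i\Delta}$ on the bands. Thus $X$ must be holomorphic off the bands,
with $X(\infty)=I$ and
\begin{equation}\label{Xjump}
  X_{\rm out}=X_{\rm in}\mat0{-\e^{\pm i\Theta}}{\e^{\mp i\Theta}}0,\qquad\Theta=\Omega+\Delta.
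\end{equation}
The upper signs refer to the right band.

To solve this problem we introduce
$$
  \eta(z)=\frac1{4i}\int_{\rm bands}\frac{d\xi}{\xi-z},\qquad
  A(z)=\frac\pi{4K(e)}\int_\infty^z\frac{d\xi}{i\xi w(\xi)},\qquad\tau=\frac{iK(1-e)}{K(e)},
$$
with the bands oriented counterclockwise. The function $\eta$ is even, $\eta(0)=\kappa$, and
$\eta_{\rm in}-\eta_{\rm out}=\pi/2$ on the bands. The Abel map $A$ is odd and is defined modulo
$\pi$. Integration along the imaginary axis and the gap gives $A(0)=-\pi/2$ and
$A(\e^{i\kappa})=-\pi(1+\tau)/4$. Hence $A_{\rm in}+A_{\rm out}=-\pi(1+\tau)/2$ on the right band.
In terms of the Jacobi theta functions $\vartheta_j(\cdot|\tau)$ \cite{ww} we put
\begin{equation}\label{X}
  X=\mat{B_3^-\cos\eta}{B_1^+\sin\eta}{-B_1^-\sin\eta}{B_3^+\cos\eta},\qquad
  B_j^\pm=\frac{\vartheta_3(0)\,\vartheta_j(A\pm\Theta)}{\vartheta_3(\Theta)\,\vartheta_j(A)}.
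\end{equation}
Recall that $\vartheta_3(A+\pi/2+\pi\tau/2)$ is a constant multiple of $\e^{-iA}\vartheta_1(A)$.
Therefore the value of $B_3^\pm$ on either side of the right band equals the value of
$\e^{\pm i\Theta}B_1^\mp$ on the other side. This proves (\ref{Xjump}) on the right band, and the
left band follows from $X(-z)=JX(z)J^{-1}$.

The matrix $X$ has no poles. Indeed, $|\im A|\le\pi|\tau|/4$ by the maximum principle, so
$\vartheta_3(A)\ne0$. The only zero of $\vartheta_1(A)$ is a simple zero at infinity, where
$\sin\eta=O(z^{-2})$. Thus $X(\infty)=I$. At the ends of the bands $X$ has singularities of order
at most $1/4$, so $\det X=1$ by Liouville's theorem. Away from these ends $X$ is bounded uniformly
in real $\Theta$. At the origin the theta quotients reduce to Jacobi elliptic functions:
\begin{equation}\label{X0}
  X_{12}=-X_{21}=\sqrt e\,\cd\Big(\frac{2K\Theta}\pi,e\Big),\qquad
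  X_{11}=X_{22}=\frac{\sqrt{1-e}}{\mathrm{dn}(2K\Theta/\pi,e)}.
\end{equation}

It remains to treat small fixed disks around the four ends of the bands. By symmetry it is enough to
consider $z=\e^{i\kappa}$. We define a conformal coordinate $\zeta$ there by
$F-i\Omega=-\frac43\zeta^{3/2}$ for $|z|<1$. The band corresponds to $\zeta>0$, the gap to
$\zeta<0$, and $|z|>1$ to $\im\zeta>0$. We draw the two arcs along $\arg\zeta=\pm2\pi/3$. Next we
multiply the deformed matrix $Y$ from the right by $(\rho\e^{i\Omega})^{\sigma_3/2}$ for $|z|<1$
and by $J(\rho\e^{-i\Omega})^{\sigma_3/2}$ for $|z|>1$. With all rays oriented from left to right,
the jumps on the band, the gap, and the arcs become
$$
  \mat1{\e^{-\frac43\zeta^{3/2}}}01,\qquad J,\qquad\mat10{\e^{\frac43\zeta^{3/2}}}1.
$$
This is the Airy model problem \cite{dkmvz}. It has a solution $\mathcal A$ with unit determinant
which is bounded at $\zeta=0$ and satisfies
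$$
  \mathcal A=\mathcal A_0\,[I+O(\zeta^{-3/2})],\qquad
  \mathcal A_0=\frac{\zeta^{-\sigma_3/4}}{\sqrt2}\mat1ii1,\qquad\zeta\to\infty.
$$
After the same multiplications, $XD^{\sigma_3}$ has the same jump as $\mathcal A_0$ and a
singularity of order at most $1/4$. It is therefore a holomorphic matrix times $\mathcal A_0$.
Replacing $\mathcal A_0$ by $\mathcal A$, we get a local approximation with exact jumps. On the
boundary of the disk it matches $XD^{\sigma_3}$ up to $O(1/T)$.

Let $\mathcal E$ be the deformed matrix $Y$ multiplied from the right by the inverse of this
approximation in the disks and by $(XD^{\sigma_3})^{-1}$ elsewhere. Its jump differs from $I$ by
$O(1/T)$ in both $L^2$ and $L^\infty$. Then (\ref{small}) gives $\e^{\vphi J/2}=X(0)+O(1/T)$, and
(\ref{X0}) yields our third result.

{\it Under conditions (i)--(iii), with $e$ determined by $G(e)=16T/s$, we have, modulo $2\pi$,
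\begin{equation}\label{res3}
  \vphi=\pm2\arcsin\Big\{\sqrt e\,\cd\Big[\frac{2K(e)}\pi
  \Big(\frac s{16}G(1-e)+\Delta\Big),e\Big]\Big\}+O\Big(\frac1T\Big).
\end{equation}
The sign is that of $r(i\e^y)$, and $\Delta$ is given by (\ref{Delta}).}

The same construction describes the region ahead of the wave. Let (i) and (ii) hold, and let
$s\le(1-\delta)T$ with fixed $\delta>0$. We take $g=-iz/2$, so that $f=\sin\alpha$ on the circle.
As before, $V_{11}$ is exponentially small, now on the whole semicircle, and $V$ is close to
$J^{-1}$. We compare $Y$ with the matrix equal to $J$ inside the circle and to $I$ outside it. Then
(\ref{small}) gives
\begin{equation}\label{ahead}
  \vphi=\pi+O(\e^{-cT})\pmod{2\pi},\qquad s\le(1-\delta)T.
\end{equation}

Thus the wave starts at $s\approx T$ and has the envelope (\ref{self}) with $C=16T$. The formula
$G'=8K$ and Legendre's relation give $\prt\Omega/\prt s=\pi/(2K)$ at fixed $T$, which is the
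frequency of a pendulum with amplitude $\vphi_m$. The profile in Ref.~\cite{kamch-a} was obtained
with the argument $s$ in the elliptic function. According to (\ref{res3}), the leading part of
this argument is $sK(e)G(1-e)/(8\pi)$.

\section{Weak disturbances and structure of the front}\label{sec-front}

We now verify conditions (i) and (ii) in two physical situations. In each of them, any sequence of
parameters from the stated range has a subsequence of the kind considered in Sec.~\ref{sec-ell}.
Hence the estimates are uniform.

First we take a weak localized disturbance of arbitrary fixed shape,
\begin{equation}\label{weak}
  \vphi(x,0)=\pi-\eps u_0(x),\qquad\vphi_t(x,0)=-\eps u_1(x),\qquad\eps\to+0.
\end{equation}
In Eq.~(\ref{xeq}), $p$ and $\sin\vphi$ are $O(\eps)$ together with their derivatives, and
$1+\cos\vphi=O(\eps^2)$. The argument which led to (\ref{large}) now gives
$$
  \psi_2=O(\eps/\la),\qquad\psi_1=\e^{-i(x+\ell)/2\la}+O(\eps^2),
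$$
uniformly for $\im\la\ge0$ and $\la$ bounded away from zero. We substitute $\psi_1$ into the second
equation (\ref{xeq}) and integrate by parts. This gives $r=\eps r_1+O(\eps^2)$, where
\begin{equation}\label{born}
  r_1(\la)=\frac14\int_{-\ell}^0\Big[u_1(x)-\frac i2\Big(\la-\frac1\la\Big)u_0(x)\Big]\e^{-ikx}dx.
\end{equation}
For bounded $y$, conditions (i) and (ii) hold with $T=\ln(1/\eps)$ and
$\rho=r_1(\e^yz)+O(\eps)$. The two terms in (\ref{born}) have opposite parity under
$\la\to1/\la$, so $r_1\not\equiv0$. Therefore condition (iii) can fail only for a discrete set of
values of $y$, and we obtain the following statement.

{\it For every weak disturbance (\ref{weak}), formula (\ref{res3}) holds with
$\rho=r_1(\e^yz)$ and
\begin{equation}\label{Cweak}
  G(e)=\frac{16\ln(1/\eps)}{\sqrt{t^2-x^2}}.
\end{equation}
The error is $O(1/\ln(1/\eps))$, uniformly on compact sets of $(e,y)\in(0,1)\times\mathbb R$ such
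that $r_1(\e^{y+i\alpha})\ne0$ for $\kappa\le\alpha\le\pi/2$.}

At this stage of evolution the envelope is universal. The shape of the disturbance affects only the
sign and the phase shift. It becomes essential later. For example, let $u_0=0$, and let $u_1$ be a
symmetric, slightly smoothed rectangular pulse of width between $2\pi$ and $4\pi$. Its Fourier
transform has a simple zero $k_0\in(0,1)$. By Hurwitz's theorem, $a$ has a simple zero which tends
to $\exp(i\arccos k_0)$. According to (\ref{res1}), the wave contains at large times a breather
whose velocity tends to zero and whose amplitude tends to $4\arccos k_0$ as $\eps\to0$.

Next we fix data (\ref{data}) of any size, either localized or step-like, and consider the right
front, where $y\to+\infty$. Let the data have a power-law edge,
\begin{equation}\label{edge}
  \vphi_t-\vphi_x=-p_0|x|^{m-1}[1+o(1)],\qquad\vphi-\pi=O(|x|^{m-1}),\qquad x\to-0,
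\end{equation}
with $m>2$ and $p_0\ne0$. In any closed sector inside the upper half-plane, the integral
(\ref{aint}) is dominated by its endpoint $x=0$, so
$$
  r=2^{m-2}p_0\,\Gamma(m)\,(-i\la)^{-m}[1+o(1)],\qquad\la\to\infty.
$$
We choose
\begin{equation}\label{Tfront}
  T=my-\ln\big(2^{m-2}|p_0|\,\Gamma(m)\big).
\end{equation}
Condition (i) follows from (\ref{large}) with $c=1/m$. Conditions (ii) and (iii) hold with
$\rho_0=(-iz)^{-m}\,\mathrm{sgn}\,p_0$. Since $|\rho_0|=1$ on the circle, $\Delta\to0$. This gives
the profile of the front.

{\it For data (\ref{data}) with the edge (\ref{edge}), let $T$ be given by (\ref{Tfront}) and let
$G(e)=16T/s$. As $t\to\infty$, uniformly for $e$ in compact subsets of $(0,1)$ and modulo $2\pi$,
\begin{equation}\label{res4}
  \vphi=2\,\mathrm{sgn}\,p_0\,\arcsin\Big\{\sqrt e\,\cd\Big[\frac{s\,K(e)\,G(1-e)}{8\pi},e\Big]\Big\}
  +o(1).
\end{equation}}

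In this zone $s$ is of order $\ln t$ and $y=\ln t-\ln\ln t+O(1)$. Hence
\begin{equation}\label{Cfront}
  C=16m\ln t\,[1+o(1)],
\end{equation}
and the zone contains a number of oscillations of order $\ln t$. For $e$ close to unity they form a
train of kinks of alternating polarity.

Let $x_f(t)$ be the largest $x$ at which $|\vphi-\pi|=\pi/2$. By (\ref{ahead}), for large $t$ there
are no such points with $s\le(1-\delta)T$. By (\ref{res4}), there are such points with
$(1+\delta)T\le s\le(1+2\delta)T$. Since $\delta$ is arbitrary and $t-x=s^2/(t+x)$, the front moves
according to the law
\begin{equation}\label{front}
  x_f(t)=t-\frac{m^2\ln^2t}{2t}\,[1+o(1)].
\end{equation}
The leading pulses in a laser amplifier have a delay of the same form \cite{km}. The solution
(\ref{self}) with a fixed constant $C$ would give a delay of order $1/t$.

\section{Conclusion}

We have derived the instability wave of the sine-Gordon equation from the initial data. The unit
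velocity of the fronts predicted by the Whitham theory holds for every nontrivial disturbance
(\ref{data}). The self-similar envelope is correct where the reflection coefficient is small in the
sense of Sec.~\ref{sec-ell}. Its constant is then given by (\ref{Cweak}) or (\ref{Cfront}), and its
phase by (\ref{res3}). At fixed $x/t$ and large times the wave keeps a detailed memory of the
disturbance. The constant is replaced by the function (\ref{Cy}), and the zeros of the reflection
coefficient produce kinks and breathers which do not decay.

Our estimates do not cover the thin layer $s/T\to1$ which contains the first kinks, or the
transition from the zone $s\sim T$ to the small oscillations (\ref{res2}). The profile of the front
was found only for power-law edges. The proofs rely on integrability, so they do not extend to a
general Klein-Gordon potential.

\section*{Data Availability Statement}

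No data were created or analyzed in this study.

\begin{thebibliography}{99}

\bibitem{saarloos} W. van Saarloos, Front propagation into unstable states,
Phys. Rep. {\bf 386,} 29 (2003).

\bibitem{whitham} G. B. Whitham, {\it Linear and Nonlinear Waves} (Wiley, New York, 1974).

\bibitem{egkk} G. A. El, A. V. Gurevich, V. V. Khodorovskii, and A. L. Krylov, Modulational
instability and formation of a nonlinear oscillatory structure in a ``focusing'' medium,
Phys. Lett. A {\bf 177,} 357 (1993).

\bibitem{bm} G. Biondini and D. Mantzavinos, Long-time asymptotics for the focusing nonlinear
Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of
modulational instability, Comm. Pure Appl. Math. {\bf 70,} 2300 (2017).

\bibitem{kamch-a} A. M. Kamchatnov, Evolution of instability fronts in sine-Gordon equation
dynamics, arXiv:2609.04873 (2026).

\bibitem{kamch-b} A. M. Kamchatnov, `Relativistic' propagation of instability fronts in nonlinear
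Klein-Gordon equation dynamics, arXiv:2603.09343 (2026).

\bibitem{cvz} P.-J. Cheng, S. Venakides, and X. Zhou, Long-time asymptotics for the pure radiation
solution of the sine-Gordon equation, Comm. Partial Differential Equations {\bf 24,} 1195 (1999).

\bibitem{cll} G. Chen, J. Liu, and B. Lu, Long-time asymptotics and stability for the sine-Gordon
equation, arXiv:2009.04260 (2020).

\bibitem{bumi} R. J. Buckingham and P. D. Miller, The sine-Gordon equation in the semiclassical
limit: dynamics of fluxon condensates, arXiv:1103.0061 (2011).

\bibitem{manakov} S. V. Manakov, Propagation of an ultrashort optical pulse in a two-level laser
amplifier, Sov. Phys. JETP {\bf 56,} 37 (1982).

\bibitem{mn} S. V. Manakov and V. Yu. Novokshenov, Complete asymptotic representation of an
electromagnetic pulse in a long two-level amplifier, Theor. Math. Phys. {\bf 69,} 987 (1986).

\bibitem{lm} S. Li and P. D. Miller, On the Maxwell-Bloch system in the sharp-line limit without
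solitons, arXiv:2105.13293 (2021).

\bibitem{km} V. Kotlyarov and O. Minakov, Maxwell-Bloch equations without spectral broadening: the
long-time asymptotics of an input pulse in a long two-level laser amplifier, arXiv:2210.01175 (2022).

\bibitem{dz} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert
problems. Asymptotics for the MKdV equation, Ann. of Math. {\bf 137,} 295 (1993).

\bibitem{dvz} P. Deift, S. Venakides, and X. Zhou, New results in small dispersion KdV by an
extension of the steepest descent method for Riemann-Hilbert problems,
Int. Math. Res. Notices, No. 6, 285 (1997).

\bibitem{akns} M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, Method for solving the
sine-Gordon equation, Phys. Rev. Lett. {\bf 30,} 1262 (1973).

\bibitem{krichever} I. M. Krichever, An analogue of d'Alembert's formula for the equations of the
principal chiral field and the sine-Gordon equation, Dokl. Akad. Nauk SSSR {\bf 253,} 288 (1980).

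\bibitem{garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, New York, 1981),
Chap. II.

\bibitem{zhou} X. Zhou, The Riemann-Hilbert problem and inverse scattering,
SIAM J. Math. Anal. {\bf 20,} 966 (1989).

\bibitem{ft} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons}
(Springer, Berlin, 1987).

\bibitem{its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and
isomonodromic deformations of systems of linear differential equations,
Sov. Math. Dokl. {\bf 24,} 452 (1981).

\bibitem{bjm} M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, Long time asymptotic behavior of
the focusing nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e C {\bf 35,} 887 (2018).

\bibitem{dkmvz} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, and X. Zhou, Strong
asymptotics of orthogonal polynomials with respect to exponential weights,
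Comm. Pure Appl. Math. {\bf 52,} 1491 (1999).

\bibitem{in} A. R. Its and V. Yu. Novokshenov, {\it The Isomonodromic Deformation Method in the
Theory of Painlev\'e Equations,} Lecture Notes in Math. {\bf 1191} (Springer, Berlin, 1986).

\bibitem{ww} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}
(Cambridge Univ. Press, Cambridge, 1927).

\end{thebibliography}
\end{document}
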